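\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Observation}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\EPTsum}{\mathsf{EPT\text{-}sum}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\BST}{\mathsf{BST}}

\title{Online Edge Search in Trees Is No Harder than Online Binary Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
An edge partition tree (EPT) of a tree $G$ is a strategy for locating a vertex of $G$ by edge queries, or equivalently for searching a tree-like partial order. When the requests are not known in advance, the strategy can be adjusted by rotations between searches. On paths this is the problem of self-adjusting binary search trees, and on stars it is list update.

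We show that these two cases contain the whole problem. A black-box reduction turns any $c$-competitive online binary search tree into an $O(c)$-competitive online EPT for every tree, whatever its degrees. Thus constant-competitive search in trees is possible if and only if a dynamically optimal binary search tree exists. The same equivalence holds for vertex queries on trees of bounded degree. Unconditionally, we obtain an $O(\log\log n)$-competitive EPT for every tree, and an online EPT whose total cost is within a constant factor of EPT-sum without knowledge of the weights.
\end{abstract}

\section{Introduction}

Efficient search in a totally ordered set has a static theory and a dynamic one. The static theory assumes that the frequency of every element is known, and asks for the best fixed binary search tree (BST)~\cite{Knuth}. The dynamic theory assumes nothing about the requests and lets the tree change as they arrive. Its central question, going back to Sleator and Tarjan~\cite{ST85}, is whether some online BST is \emph{dynamically optimal}, that is, within a constant factor of the best algorithm that knows all requests in advance. The best published ratio is $O(\log\log n)$, first achieved by Tango trees~\cite{Tango}. The same ratio was recently proved for Greedy~\cite{Lew}, and nearly the same for splay trees~\cite{Chmel}.\\

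For partial orders whose Hasse diagram is a rooted tree, the static theory is also well developed~\cite{BFN,CJLM11,CJLM14,Hog}. Here a comparison reveals on which side of an edge the wanted vertex lies. This paper is about the dynamic theory of such searches.

\subsection{EPT's and Self-Adjustment}

A search strategy for a tree $G$ is an \emph{edge partition tree}: its root is the first edge to be queried, and its subtrees are strategies for the two sides of that edge. A \emph{rotation} exchanges two successive queries. We charge one unit for each query and each rotation. If $G$ is a path, an EPT is a BST. If $G$ is a star, an EPT is a list of the edges and a rotation exchanges two neighbours, so we obtain list update with paid exchanges~\cite{MTF}.

One might expect general trees to be harder than either case. A set of remaining candidates can have many boundary edges, and two EPT's can be $\Theta(n^2)$ rotations apart, whereas two BST's are always $O(n)$ rotations apart. Bose et al.~\cite{BCIKL} explain how obstacles of this kind break much of the BST machinery in the related model of vertex queries.\\

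We prove that general trees are not harder. From a request sequence $X$ in $G$ we compute online a sequence $Y$ of keys, namely the preorder numbers of the vertices where a request departs from the route of earlier requests. Up to a constant factor and an additive term depending only on $G$,
$$\text{optimal cost of }X\text{ in }G\ \approx\ \text{optimal BST cost of }Y\ +\ \text{move-to-front cost}\ +\ \sum_t\deg(x_t)$$
(Theorem~\ref{thm:formula}). Moreover, any BST serving $Y$ can be made to drive an EPT serving $X$. So every competitive ratio for BST's, present or future, carries over to all trees with the loss of an absolute constant factor (Theorem~\ref{thm:main}). We do not settle dynamic optimality itself; we show that the question for trees is the same as the question for paths.

The main difficulty is that $Y$ contains keys that were never requested, and an optimal EPT has no reason to keep them near its root. We show that it can be made to do so at constant overhead (Lemma~\ref{lem:normal}).

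\subsection{Applications to EPT-sum}

The least total search cost of a fixed EPT, when vertex $v$ is requested $w_v$ times, is called $\EPTsum(G)$. It is NP-hard to compute~\cite{CJLM11}. Høgemo~\cite{Hog} showed that recursive balanced cuts approximate it within the tight factor $1.5$, answering a question from~\cite{CJLM14}. That algorithm needs the weights. Our tools give an online algorithm whose cost, rotations included, is $O(\EPTsum(G))$ on all sufficiently long sequences (Theorem~\ref{thm:static}).

\subsection{Related Models}

The closest earlier work concerns \emph{vertex partition trees} (VPT's), also called search trees on trees. Bose et al.~\cite{BCIKL} made them $O(\log\log n)$-competitive by generalizing Tango trees, and Berendsohn and Kozma~\cite{BK} made them statically optimal by generalizing splay trees. Each of these adapts one particular BST. They also do not cover edge queries on trees of large degree, since one vertex query can do the work of many edge queries. We know of no published degree-independent bound for self-adjusting EPT's. Heeringa et al.~\cite{HIT} study a different dynamic problem, in which elements are inserted and deleted.\\

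Several of our ingredients are classical. Preferred paths and splices come from the dynamic trees of Sleator and Tarjan~\cite{ST83,ST85}; for their relation to VPT's, see~\cite{BCIKL,Ber}. Charging a rotation to a lowest common ancestor is the idea behind Wilber's first bound~\cite{Wilber}, and Lemma~\ref{lem:rank} combines it with the analysis of move-to-front~\cite{MTF}. The description of search trees by orderings is standard (see~\cite{CMM}), and projections like ours appear in~\cite{CLP,CCS}.

\subsection{Organization}

Section 2 defines the model and builds an EPT out of BST's on vertical paths. Section 3 proves the reduction and its consequences. Section 4 describes what remains open.

\section{Preliminaries}

\subsection{Basic notions}

Throughout, $G$ is a tree with $n\geq2$ vertices, and $\beta=\sum_v\deg(v)^2\geq n$. A set of edges is \emph{connected} if it forms a subtree. The path between two edges is the shortest path containing both. In a rooted tree the root has depth $0$, and each node is its own ancestor. A \emph{top} is a nonempty set of nodes closed under taking ancestors. Logarithms are binary, and all constants hidden by $O(\cdot)$ are absolute.

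Any two BST's on the same $s$ keys are at most $2s-2$ rotations apart~\cite{CW}. The same bound therefore holds for two BST's that have a common top of size $s$ and identical subtrees below it.

\subsection{Edge Partition Trees}

The EPT of a single vertex is a leaf. An EPT of a larger tree $G$ has an edge $e$ as its root, and EPT's of the two components of $G\setminus e$ as its subtrees. The \emph{cluster} of a node is the subtree of $G$ spanned by the leaves below it. Every edge incident with a vertex $x$ is an ancestor of the leaf $x$, so $x$ has depth at least $\deg(x)$. We identify BST's with EPT's of paths, the keys being the edges.

If the edge $b$ is a child of the edge $a$, then $a$ and $b$ cut the cluster of $a$ into three parts. A \emph{rotation} exchanges the order of these two cuts and keeps the EPT's of the three parts. It changes each depth by at most one.

An ordering $\pi$ of $E(G)$ defines an EPT $T(\pi)$, in which each cluster is cut at its first edge. The orderings that define a given EPT are those that list ancestors before descendants. A \emph{swap} exchanges two consecutive edges $a,b$ of $\pi$. It is \emph{free} if the path between $a$ and $b$ contains an edge earlier than both, and \emph{paid} otherwise.

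\begin{remark}\label{obs:swap}
\begin{enumerate}
\item[(a)] An edge $a$ is an ancestor of an edge $b$ in $T(\pi)$ if and only if $a$ is the first edge in $\pi$ of the path between them.
\item[(b)] A free swap preserves $T(\pi)$, and a paid swap performs a rotation. Two orderings of the same EPT are joined by free swaps, and every rotation can be realized by free swaps and one paid swap.
\item[(c)] A swap that changes the first edge of a connected set is paid.
\end{enumerate}
\end{remark}
\begin{proof}
Two edges stay in one cluster until an edge of the path between them is cut, which gives (a). Hence the edges of a paid swap are parent and child, while those of a free swap lie in disjoint clusters. Any two linear extensions of a partial order are joined by exchanges of consecutive incomparable elements, and some ordering of an EPT puts a given child directly after its parent. This gives (b). In (c), the swapped edges are the first two of the set, and the set contains the path between them.
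\end{proof}

\begin{definition}[Projection]
Let $W_1,\ldots,W_\ell$ be disjoint nonempty sets of edges, called \emph{blocks}, such that every union of consecutive blocks is connected. Given $\pi$, order the indices $1,\ldots,\ell$ by the positions of the first edges of their blocks. The BST on the keys $1,\ldots,\ell$ defined by this ordering is the \emph{projection} of $\pi$ onto the blocks.
\end{definition}

\begin{lemma}\label{lem:proj}
\begin{enumerate}
\item[(a)] In the projection, $i$ is an ancestor of $j$ if and only if the first edge in the union of the blocks from $i$ to $j$ lies in $W_i$. In particular, every subtree is the projection onto its own blocks.
\item[(b)] A swap changes the projection only if it is paid and its edges lie in two different blocks, and then by one rotation. In particular, the projection depends only on $T(\pi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
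Part (a) is Observation~\ref{obs:swap}(a) for a path. For (b), the ordering of the indices changes only when the swapped edges are the first edges of two blocks $W_i,W_j$, and then $i$ and $j$ are swapped. If this swap of indices is paid, the first edge of the connected union of the blocks from $i$ to $j$ has changed. So the original swap is paid too.
\end{proof}

\subsection{Dynamic Search Cost}

\begin{definition}[Cost in a tree]
An algorithm serves a sequence $X=(x_1,\ldots,x_m)$ of vertices by maintaining an EPT of $G$. For each $t$ it pays the current depth of $x_t$, and may then perform rotations at unit cost. The least total cost, over all initial EPT's and all choices of rotations, is $\OPT(G,X)$.
\end{definition}

Note that $m\leq\sum_t\deg(x_t)\leq\OPT(G,X)$. An algorithm is \emph{online} if its actions do not depend on future requests. It is \emph{$c$-competitive} if its cost is at most $c$ times the optimum, plus a term independent of the request sequence.

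\begin{definition}[Cost in a BST]\label{def:bst}
A BST algorithm $A$ serves a sequence $Y$ of keys by bringing each key in turn to the root. Its cost $A(Y)$ is $|Y|$ plus the number of rotations. The least possible cost is $\BST(Y)$.
\end{definition}

This is essentially Wilber's model~\cite{Wilber}. In the more common model of~\cite{DHIKP}, one serves a request by choosing a top that contains the key, rearranging that top, and paying its size. The following folklore fact shows that competitive ratios in the two models agree within a factor $3$.

\begin{remark}\label{obs:models}
An algorithm of cost $C$ in the common model yields one of cost at most $3C$ under Definition~\ref{def:bst}. An algorithm of cost $C$ under Definition~\ref{def:bst} yields one of cost at most $C$ in the common model. Both conversions are online.
\end{remark}
\begin{proof}
For a top of size $s$, bringing the key to the root and then producing the desired shape takes at most $3s-3$ rotations.

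Conversely, let the actual tree $B'$ lag behind the simulated tree $B$. Call a node of $B'$ \emph{stale} if the key set of its subtree is not the key set of a subtree of $B$. Initially $B'=B$, and a rotation in $B$ makes at most one more node stale. When the requested key is the root of $B$, let $S$ be the largest top of $B'$ whose non-root nodes are all stale. The subtrees hanging below $S$ have the key sets of proper subtrees of $B$, so $S$ is also a top of $B$. Rearrange $S$ as in $B$. This costs $|S|$ and removes $|S|-1$ stale nodes.
\end{proof}

\subsection{Building an EPT from Preferred Paths}

Root $G$ at a leaf $r$, let $\rho$ be its neighbour, and put $V'=V(G)\setminus\{r\}$. For $v\in V'$, let $e_v$ be the edge to the parent of $v$, let $G_v$ be the subtree rooted at $v$, and let $D(v)=\{e_u\mid u\in V(G_v)\}$.

Each $v\in V'$ keeps its children in a \emph{queue}. Either the first child in the queue is \emph{preferred}, or no child is. The edges to preferred children partition $V'$ into vertical \emph{preferred paths}. The one containing $\rho$ is the \emph{top path}. A \emph{configuration} consists of these data together with a BST for each preferred path, called its \emph{path tree}, whose keys are the vertices of the path ordered from top to bottom.

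\begin{definition}[Splice]
A \emph{splice} at $v$ is allowed when $v$ is the root of its path tree. First, the preferred child of $v$, if any, ceases to be preferred, and the right subtree of $v$ becomes the tree of the detached path. A \emph{closing} splice stops here, and has \emph{rank} $0$. A splice \emph{towards} a previously non-preferred child $w$ then moves $w$ to the front of the queue, makes it preferred, and attaches the tree of its path as the right subtree of $v$. Its rank is the number of children that were ahead of $w$.
\end{definition}

\begin{lemma}\label{lem:realize}
One can assign an EPT of $G$ to every configuration so that:
\begin{enumerate}
\item[(a)] a rotation in a path tree takes at most $6$ rotations in the EPT;
\item[(b)] a splice of rank $j$ takes $j$ rotations in the EPT;
\item[(c)] the leaf $r$ has depth $1$, and if $v$ is the root of the tree of the top path, then $e_v$ has depth at most $1$ and the leaf $v$ has depth at most $\deg(v)+1$.
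\end{enumerate}
\end{lemma}
\begin{proof}
First cut $e_\rho$. For a preferred path with highest vertex $h$, the EPT of $G_h$ is built as follows. List the vertices of the path with ancestors in the path tree before descendants. Replace each vertex by its incident edges on the path that are not yet listed, the upper one first, and cut the path according to this ordering. In other words, we separate the root of the path tree from its neighbours on the path and recurse on both sides, so the result depends only on the path tree. Each vertex $v$ of the path is now left with the subtrees of its non-preferred children. Cut these off in queue order, and treat each recursively.

A rotation in the path tree is a swap of two vertices in a suitable list. It permutes at most four consecutive edges, which takes at most six swaps. This proves (a).

Suppose that $v$ is the root of its path tree. Then $G_v$ is a cluster, and it is divided by cutting the edges to \emph{all} children of $v$ in queue order. The EPT of each child's subtree is the same whether or not that child is preferred. So a splice merely moves one edge to the front of this chain of cuts, which proves (b). If $v$ is on the top path, the only cuts above $G_v$ are $e_\rho$ and $e_v$, which proves (c).
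\end{proof}

\section{Searching in Trees Reduces to Binary Search}

Fix $X=(x_1,\ldots,x_m)$ and write $\OPT=\OPT(G,X)$. Put $z_t=x_t$, except that $z_t=\rho$ if $x_t=r$. In either case $e_{z_t}$ is incident with $x_t$. Request $t$ \emph{visits} the vertices on the path from $\rho$ to $z_t$.

\begin{definition}[Splice sequence]
Start with arbitrary queues and no preferred children. For each $t$, walk from $\rho$ down to $z_t$. Whenever the next vertex is not the preferred child of the current vertex, splice towards it. Finish with a closing splice at $z_t$. Let $Y$ be the sequence of vertices at which these splices occur, and let $M$ be their total rank.
\end{definition}

Neither $Y$ nor $M$ depends on the path trees, and both are computed online. We fix a depth-first preorder of $V'$ and regard $Y$ as a sequence of BST requests, with the keys ordered by this preorder.

Between requests, the preferred child of $v$ is the child visited by the last request that visited $v$. There is none if that request ended at $v$, or if $v$ is unvisited. Since any request that visits a child also visits its parent, \emph{all vertices of a preferred path with at least two vertices were last visited by the same request}. Each queue lists the visited children first, most recent foremost.\\

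We next put the optimum in a convenient form. At request $t$ of an optimal solution, rotate $e_{z_t}$ to the root and back. By Observation~\ref{obs:swap}, this gives a sequence of orderings, consecutive ones differing by a swap, in which $e_{z_t}$ is first at a designated \emph{moment $t$}, and in which the number of paid swaps is
$$k\leq2\,\OPT.$$
We call this sequence the \emph{schedule}. The \emph{apex} of a swap of $e_p$ and $e_q$ is the lowest common ancestor of $p$ and $q$ in $G$, and its \emph{winner} is the edge that moves forward.

\begin{lemma}\label{lem:rank}
$M\leq2\,\OPT+\beta$ and $|Y|\leq4\,\OPT+2\beta$.
\end{lemma}
\begin{proof}
The number $M$ counts the triples $(t,w,w')$ such that request $t$ splices towards $w$ while its sibling $w'$ is ahead of it. If $w'$ is unvisited, then this is the first visit to $w$. There are at most $\beta$ such triples.

Otherwise, let $s<t$ be the last visit to $w'$. It is later than every previous visit to $w$. The set $D(w)\cup D(w')$ is connected. Its first edge lies in $D(w')$ at moment $s$ and in $D(w)$ at moment $t$. So between these moments there is a paid swap whose winner is in $D(w)$ and whose other edge is in $D(w')$. This swap determines the triple: $w$ and $w'$ are the children of its apex leading to its two edges, and $t$ is the first request after the swap that visits $w$. Hence $M\leq k+\beta$.

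There are $m$ closing splices and at most $M$ splices of positive rank. Every other splice gives a preferred child to a vertex that had none, which happens at most $n+m$ times. Thus $|Y|\leq M+2m+n$.
\end{proof}

The next lemma is the core of the reduction. Together with Lemma~\ref{lem:realize}, it says that an offline algorithm loses only a constant factor by using preferred paths.

\begin{lemma}\label{lem:normal}
The splices of $Y$ can be performed in order, each at the root of the tree of the top path, with at most $3k+3|Y|$ rotations in path trees.
\end{lemma}
\begin{proof}
Give each vertex $v$ the block $H(v)=D(v)\setminus D(w)$ if it has a preferred child $w$, and $H(v)=D(v)$ otherwise. Along a preferred path these sets are disjoint and nonempty, and unions of consecutive ones are connected. We follow the schedule and maintain this invariant: \emph{each path tree is the projection of the current ordering onto the blocks of its path}.

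If a swap has its edges in two different blocks of a path, then its apex is the higher of the two corresponding vertices, and so lies on that path. By Lemma~\ref{lem:proj}, a paid swap therefore causes at most one rotation in all the path trees together, and a free swap causes none. This accounts for $k$ rotations.\\

\emph{Performing the splices.} Consider moment $t$, and let $u_1,\ldots,u_q=z_t$ be the splice vertices of this request. Write the path from $\rho$ to $z_t$ as
$$U_1,\ u_1,\ U_2,\ u_2,\ \ldots,\ U_q,\ u_q,$$
where $U_i$ is the possibly empty part of the old preferred path of $u_i$ that lies above $u_i$. The edge $e_{z_t}$ is first in the ordering and belongs to the old block of every $u_i$. Hence each $u_i$ is the root of its path tree.

Splice at $u_1$. Now $u_2$ is the right child of the root, so one rotation allows us to splice at $u_2$, and so on. After $q-1$ rotations all splices are done. In the resulting tree $B$ of the new top path, the vertices $u_i$ form a top, and the subtrees below it are the projections onto the blocks of $U_1,\ldots,U_q$. Only the blocks of $u_1,\ldots,u_q$ can have changed, so every other path satisfies the invariant.\\

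\emph{Restoring the invariant.} From here on, $H$ refers to the new blocks. Let $B^*$ be the projection onto the blocks of the new top path. Call a vertex of $U_1\cup\dots\cup U_q$ \emph{exposed} if it is an ancestor in $B^*$ of some $u_i$. Let $S$ consist of the exposed vertices and $u_1,\ldots,u_q$.

The set $S$ is a top of $B^*$. By Lemma~\ref{lem:proj}(a), the ancestor relation within each $U_j$ is the same in $B$ and $B^*$, so $S$ is also a top of $B$. In both trees, the subtrees below $S$ are the projections onto the maximal subpaths that avoid $S$. Therefore $2|S|$ rotations turn $B$ into $B^*$. It remains to show that there are at most $k$ exposed vertices, summed over all requests.\\

\emph{Counting exposed vertices.} Let $y\in U_j$ be exposed at request $t$. Its descendants in $B^*$ form an interval, so $y$ is an ancestor of a splice vertex $v$ that is either $u_{j-1}$ or $u_j$. We have $v\neq u_q$, because $u_q$ is the root of $B^*$.

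The vertex $v$ has been visited before. Indeed, $y$ and $u_j$ are distinct vertices of one old preferred path, so both have been visited, and $v$ is an ancestor of $u_j$ in $G$. Let $s<t$ be the last visit to $v$. No request strictly between $s$ and $t$ visits any vertex of the path from $y$ to $v$. If $y$ is below $v$, this is because such a request would visit $v$. If $y$ is above $v$, it is because all these vertices lie on one old preferred path.

Let $W$ be the union of the blocks from $y$ to $v$, viewed as a fixed connected set of edges. The vertex $z_s$ is either $v$ or a descendant of its old preferred child, which differs from the new one. So at moment $s$ the first edge of $W$ is $e_{z_s}\in H(v)$. At moment $t$ the first edge of $W$ lies in $H(y)$, by Lemma~\ref{lem:proj}(a). Hence some swap between these moments moves the first edge of $W$ from another block into $H(y)$. It is paid by Observation~\ref{obs:swap}(c), and we charge the pair $(t,y)$ to it.

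The apex of this swap lies on the path from $y$ to $v$. Thus $t$ is the first request after the swap that visits the apex. Given $t$, the vertex $y$ is the one on the new top path whose block contains the winner. So no swap is charged twice.

In total we use at most $k+|Y|+2(|Y|+k)$ rotations.
\end{proof}

The following two lemmas pass from EPT's to BST's and back.

\begin{lemma}\label{lem:euler}
If $K$ rotations suffice to bring the edges $e_y$, for $y$ running through $Y$, to the root of an EPT of $G$ in turn, then $\BST(Y)\leq4K+|Y|$.
\end{lemma}
\begin{proof}
The depth-first tour from $r$ traverses each edge twice. Let $P$ be a path whose edges are these traversals, in tour order. An ordering of $E(G)$ gives an ordering of $E(P)$ if we replace each edge by its downward traversal followed by its upward one. A swap of $a$ and $b$ becomes four swaps. If it is free, an earlier edge $g$ separates $a$ from $b$ in $G$. The tour then traverses $g$ between any traversal of $a$ and any traversal of $b$, so all four swaps are free. We therefore make at most $4K$ paid swaps on $P$.

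For $v\in V'$, form a block from the downward traversal of $e_v$ and the upward traversals that immediately follow it. These blocks partition $P$ into subpaths and occur in preorder. The projection onto them is a BST on $V'$ that undergoes at most $4K$ rotations, and its root is $v$ whenever $e_v$ is first.
\end{proof}

\begin{lemma}\label{lem:online}
Any BST algorithm $A$ on the keys $V'$ yields an algorithm that serves $X$ at cost at most
$$13A(Y)+2M+\sum_t\deg(x_t).$$
It is online if $A$ is.
\end{lemma}
\begin{proof}
If $v$ has a preferred child $w$, let $J(v)$ be the preorder interval from $v$ up to but excluding $w$. Otherwise let $J(v)=\{v\}$. Along a preferred path, these are consecutive intervals of keys. We run $A$ on $Y$, keep each path tree equal to the projection of the tree of $A$ onto these blocks, and maintain the EPT of Lemma~\ref{lem:realize}.

Every key in $J(v)$ is a descendant of $v$ in $G$, but not of its preferred child. So if two keys lie in different blocks of a path, their lowest common ancestor in $G$ is on that path. By Lemma~\ref{lem:proj}, a rotation of $A$ causes at most one rotation in all the path trees together.

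When $A$ has brought the next splice vertex $v$ to its root, $v$ is also the root of its path tree, and we perform the splice. Only the block $J(v)$ changes, and it still contains the root of the tree of $A$. Hence the projection for the new path has root $v$, and its two subtrees are the projections for the parts above and below $v$. This is exactly the tree that the splice produces. The detached path also has the correct tree, so no further rotations are needed.

The EPT thus undergoes at most $6A(Y)+M$ rotations. After the closing splice of request $t$, the leaf $x_t$ has depth at most $\deg(x_t)+1$. Its depth at the time of the search exceeds this by at most the number of rotations made for request $t$. The total cost is therefore at most $2(6A(Y)+M)+\sum_t\deg(x_t)+m$, and $m\leq|Y|\leq A(Y)$.
\end{proof}

\begin{theorem}\label{thm:formula}
For every tree $G$ and request sequence $X$, the quantity $\Lambda=\BST(Y)+M+\sum_t\deg(x_t)$ satisfies
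$$\tfrac1{13}\OPT(G,X)\ \leq\ \Lambda\ \leq\ 480\,(\OPT(G,X)+\beta).$$
\end{theorem}
\begin{proof}
The first inequality is Lemma~\ref{lem:online}, applied to an optimal offline BST.

For the second, realize the solution of Lemma~\ref{lem:normal} by Lemma~\ref{lem:realize}. At each splice vertex $y$, the edge $e_y$ has depth at most $1$, so two more rotations take it to the root and back. By Lemma~\ref{lem:rank}, the number of rotations is
$$K\leq6(3k+3|Y|)+M+2|Y|\leq118\,\OPT+41\beta.$$
Lemma~\ref{lem:euler} gives $\BST(Y)\leq476\,\OPT+166\beta$. The other two terms of $\Lambda$ add up to at most $3\,\OPT+\beta$.
\end{proof}

\begin{theorem}\label{thm:main}
If there is a $c$-competitive online BST on $n-1$ keys, then there is an $O(c)$-competitive online EPT for every tree on $n$ vertices. Conversely, a $c$-competitive online EPT for the path with $2N$ edges gives an $O(c)$-competitive online BST on $N$ keys. In particular, one constant competitive ratio is attainable on all trees if and only if a dynamically optimal online BST exists.
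\end{theorem}
\begin{proof}
Suppose that $A(Y)\leq c\,\BST(Y)+b$ for all $Y$, where $c\geq1$. By Lemma~\ref{lem:online} and Theorem~\ref{thm:formula}, we serve $X$ online at cost at most
$$13c\Lambda+13b=O\big(c\,(\OPT(G,X)+\beta)+b\big).$$

For the converse, let $Z$ be a sequence of keys from $\{1,\ldots,N\}$. Represent key $i$ by the block consisting of edges $2i-1$ and $2i$ of the path, and replace a request for $i$ by a request for their common vertex. As in Lemma~\ref{lem:euler}, an ordering of the keys gives an ordering of the edges, with at most four paid swaps for each paid swap of keys. When $i$ is first, its vertex has depth $2$. So the optimum on the path is at most $4\,\BST(Z)$.

Now run the online EPT. At a request for $i$, additionally rotate edge $2i$ to the root and back. The projection onto the blocks serves $Z$ at no more than twice the cost of the EPT, and is therefore $8c$-competitive.
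\end{proof}

\begin{corollary}
For every tree $G$ on $n\geq4$ vertices, there is an online EPT that serves every sequence $X$ at cost $O((\OPT(G,X)+\beta)\log\log n)$.
\end{corollary}
\begin{proof}
Tango trees~\cite{Tango} serve every $Y$ at cost $O((\BST(Y)+n)\log\log n)$; Observation~\ref{obs:models} transfers this to our cost measure. Apply the bound in the proof of Theorem~\ref{thm:main}.
\end{proof}

We have allowed rotations anywhere in the EPT. In the \emph{pointer model} used in~\cite{BCIKL}, they must be made at a pointer that starts at the root and moves at unit cost. This restriction can only increase the optimum, and our algorithm can obey it.

\begin{remark}\label{obs:pointer}
The algorithm of Lemma~\ref{lem:online} can be implemented in the pointer model with constant-factor overhead.
\end{remark}
\begin{proof}
Let each actual path tree lag behind its simulated version, as in Observation~\ref{obs:models}. Just before a splice, update the tree of the top path as described there. The splice vertex is then the root of both versions, and the splice does not change which nodes are stale. So the rearranged tops have total size at most $A(Y)$. Rearranging a top of size $s$ affects at most $2s$ edges of the EPT. These form a BST directly below $e_\rho$, so $O(s)$ pointer moves and rotations suffice. A splice of rank $j$ takes $O(j+1)$ steps, and the final walk to $x_t$ takes $O(\deg(x_t))$.
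\end{proof}

We turn to vertex queries. A VPT of $G$ has a vertex $v$ as its root and VPT's of the components of $G\setminus v$ as its subtrees. A search costs the depth of the requested vertex plus one. Orderings of $V(G)$ define VPT's, and a swap is free if an earlier vertex lies between the two swapped vertices. The paid swaps are the rotations of~\cite{BCIKL}, and Observation~\ref{obs:swap} holds with the same proof.

\begin{corollary}\label{cor:vertex}
A $c$-competitive online BST on $n-1$ keys gives an $O(\Delta^2c)$-competitive online VPT for every $n$-vertex tree of maximum degree $\Delta$.
\end{corollary}
\begin{proof}
Turn an ordering of the vertices into an ordering of the edges by replacing each vertex with its incident edges that are not yet listed, in a fixed order. In a free swap, the two groups of edges are separated by the edges of an earlier vertex, so they can be exchanged by free swaps. A paid swap permutes at most $2\Delta$ consecutive edges. When $x$ is the first vertex, it has depth $\deg(x)$ in the EPT. Applying this to an optimal VPT solution, with each requested vertex rotated to the root and back, shows that $\OPT(G,X)$ is $O(\Delta^2)$ times the VPT optimum.

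Now maintain the configurations of Lemma~\ref{lem:online}, and hang each path tree below the parent in $G$ of the highest vertex of its path. The result is a VPT with root $r$. A rotation in a path tree is a rotation in this VPT, and a splice does not change it. After request $t$ the vertex $x_t$ has depth at most $1$. So the total cost is $O(A(Y))$, and Theorem~\ref{thm:formula} finishes the proof.
\end{proof}

Since VPT's of paths are BST's, dynamic optimality for VPT's on trees of any fixed maximum degree $\Delta\geq2$ is also equivalent to dynamic optimality for BST's. Our last result returns to the static benchmark.

\begin{theorem}\label{thm:static}
There is an online EPT that serves every sequence $X$ at cost $O(\EPTsum(G)+\beta+n\log n)$, where the weight of each vertex is its number of occurrences in $X$.
\end{theorem}
\begin{proof}
We maintain the path trees by splaying, as in~\cite{ST85}. For request $t$, splay each of the splice vertices $u_1,\ldots,u_q$ in its own path tree, perform the splices from the bottom up, and finally splay $z_t$. The order of the splices does not affect $|Y|$ or $M$.

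Let $d(v)$ be the depth of $v$ in an optimal static EPT, so that $\sum_td(x_t)=\EPTsum(G)$ and $\sum_v2^{-d(v)}=1$. Give each $v\in V'$ the mass $2^{-d(v)}+1/n$, and give $\rho$ an additional $2^{-d(r)}$. The total mass is at most $2$. The \emph{load} of $v$ is its own mass plus that of the subtrees of its non-preferred children. Let $\sigma(v)$ be the total load of the descendants of $v$ in its path tree. The access lemma~\cite{ST85} states that, with the potential $\sum_v\log\sigma(v)$, splaying $v$ in a tree with root $p$ takes at most $3\log(\sigma(p)/\sigma(v))+1$ rotations, amortized. A splice changes no value of $\sigma$, and the potential stays between $-n\log n$ and $n$.

The load of $u_i$ is at least the total load of the path of $u_{i+1}$. So the bounds for the first $q$ splays telescope to $3(d(x_t)+1)+q$, and the last splay adds at most $3(d(x_t)+1)+1$. The path trees therefore undergo $O(\EPTsum(G)+|Y|+n\log n)$ rotations. As in Lemma~\ref{lem:online}, the total cost is at most a constant times the sum of this number, $M$ and $\sum_t\deg(x_t)$. Lemma~\ref{lem:rank} and $\OPT(G,X)\leq\EPTsum(G)$ complete the proof.
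\end{proof}

\section{Conclusion}

Up to constant factors, dynamic edge search in a tree consists of one BST problem and a move-to-front list at each vertex. The best competitive ratio over all trees is therefore governed by paths. Whether that ratio is constant remains open.\\

For vertex queries, our reduction loses a factor that depends on the degree. The choice among the children of a vertex is free in a VPT, while a BST on the preorder must pay for it. We do not know whether a dynamically optimal BST would give a dynamically optimal VPT on all trees.\\

We have also assumed that every query has the same cost. Edge weights are the setting in which EPT-sum becomes an objective for hierarchical clustering (see~\cite{Hog}), and it would be interesting to find a reduction of the present kind there.

\begin{thebibliography}{99}

\bibitem{BFN} Y.~Ben-Asher, E.~Farchi and I.~Newman. Optimal search in trees. \emph{SIAM J. Comput.} 28, 1999.

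\bibitem{Ber} B.~A. Berendsohn. Fast and simple unrooted dynamic forests. \emph{ALENEX}, 2024.

\bibitem{BK} B.~A. Berendsohn and L.~Kozma. Splay trees on trees. \emph{SODA}, 2022. arXiv:2010.00931.

\bibitem{BCIKL} P.~Bose, J.~Cardinal, J.~Iacono, G.~Koumoutsos and S.~Langerman. Competitive online search trees on trees. \emph{SODA}, 2020. arXiv:1908.00848.

\bibitem{CLP} J.~Cardinal, S.~Langerman and P.~P\'erez-Lantero. On the diameter of tree associahedra. \emph{Electron. J. Combin.} 25, 2018.

\bibitem{CMM} J.~Cardinal, A.~Merino and T.~M\"utze. Combinatorial generation via permutation languages. IV. Elimination trees. arXiv:2106.16204.

\bibitem{CCS} P.~Chalermsook, J.~Chuzhoy and T.~Saranurak. Pinning down the strong Wilber 1 bound for binary search trees. \emph{APPROX}, 2020.

\bibitem{Chmel} P.~Chmel, B.~Haeupler, R.~Hlad\'ik, M.~Kouck\'y, A.~Roeyskoe, V.~Rozho\v{n}, O.~Sladk\'y and R.~E. Tarjan. Splay trees are almost dynamically optimal. arXiv:2607.18498, 2026.

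\bibitem{CJLM11} F.~Cicalese, T.~Jacobs, E.~Laber and M.~Molinaro. On the complexity of searching in trees and partially ordered structures. \emph{Theoret. Comput. Sci.} 412, 2011.

\bibitem{CJLM14} F.~Cicalese, T.~Jacobs, E.~Laber and M.~Molinaro. Improved approximation algorithms for the average-case tree searching problem. \emph{Algorithmica} 68, 2014.

\bibitem{CW} K.~Culik II and D.~Wood. A note on some tree similarity measures. \emph{Inform. Process. Lett.} 15, 1982.

\bibitem{DHIKP} E.~D. Demaine, D.~Harmon, J.~Iacono, D.~Kane and M.~P\u{a}tra\c{s}cu. The geometry of binary search trees. \emph{SODA}, 2009.

\bibitem{Tango} E.~D. Demaine, D.~Harmon, J.~Iacono and M.~P\u{a}tra\c{s}cu. Dynamic optimality---almost. \emph{SIAM J. Comput.} 37, 2007.

\bibitem{HIT} B.~Heeringa, M.~C. Iordan and L.~Theran. Searching in dynamic tree-like partial orders. \emph{WADS}, 2011. arXiv:1010.1316.

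\bibitem{Hog} S.~Høgemo. Tight approximation bounds on a simple algorithm for minimum average search time in trees. \emph{WAOA}, 2024. arXiv:2402.05560.

\bibitem{Knuth} D.~E. Knuth. Optimum binary search trees. \emph{Acta Inform.} 1, 1971.

\bibitem{Lew} M.~Lewenstein. Greedy BST is $O(\log\log n)$-competitive. arXiv:2611.35169, 2026.

\bibitem{ST83} D.~D. Sleator and R.~E. Tarjan. A data structure for dynamic trees. \emph{J. Comput. System Sci.} 26, 1983.

\bibitem{MTF} D.~D. Sleator and R.~E. Tarjan. Amortized efficiency of list update and paging rules. \emph{Commun. ACM} 28, 1985.

\bibitem{ST85} D.~D. Sleator and R.~E. Tarjan. Self-adjusting binary search trees. \emph{J. ACM} 32, 1985.

\bibitem{Wilber} R.~Wilber. Lower bounds for accessing binary search trees with rotations. \emph{SIAM J. Comput.} 18, 1989.

\end{thebibliography}

\end{document}
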